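# The sample complexity of low-rank phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-rank phase retrieval asks for an $n\times q$ matrix of rank $r$, given the magnitudes of $m$ Gaussian measurements of each column. For incoherent matrices with $q\le n$, the best known algorithms need $mq\gtrsim \kappa^{O(1)}nr^2(r+\log(1/\epsilon))$ measurements to reach error $\epsilon$, where $\kappa$ is the condition number. We give a polynomial-time algorithm that needs $O(nr^2+q\log n)$ measurements, independently of $\kappa$ and $\epsilon$. We show that $O(nr+q\log n)$ measurements already determine the matrix, but that for $r^2\le q$ low-degree estimators need $nr^2$, up to logarithmic factors. When the signs are also observed, our algorithm attains the identifiability threshold of every matrix, coherent or not, up to a constant factor and an additive logarithm in $m$.

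## 1. Introduction

Let $X=[x_1,\dots,x_q]\in\mathbb R^{n\times q}$ be a fixed matrix of rank $r$. Let $A_1,\dots,A_q$ be independent $m\times n$ standard Gaussian matrices. *Low-rank phase retrieval*, introduced by Vaswani, Nayer and Eldar [1], asks for the columns of $X$, up to sign, from the **phaseless** data $y_k=|A_kx_k|$. The version with **linear** data $y_k=A_kx_k$ is known as column-wise sensing, or noiseless multi-task representation learning.

Zero columns can be recognized almost surely, so we assume there are none. Put $p=n+q$. The letters $C,c$ denote positive absolute constants.

### 1.1 Previous results

The matrix $X$ is *$\mu$-incoherent* if each row of its $q\times r$ matrix of right singular vectors has squared norm at most $\mu r/q$. Let $\kappa=\sigma_1(X)/\sigma_r(X)$. The table lists the known guarantees for $q\le n$. It omits side conditions on $m$ and factors polynomial in $\mu$, $\kappa$ and $\log n$.

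| Reference | Data | Error | Total measurements $mq$ |
|---|---|---|---|
| Vaswani–Nayer–Eldar [1] | phaseless | constant | $nr^4$ ($nr^2$ for the column space) |
| Nayer–Narayanamurthy–Vaswani [2] | phaseless | $\epsilon$ | $nr^4\log(1/\epsilon)$ |
| Nayer–Vaswani [3, 4] | phaseless | $\epsilon$ | $nr^3+nr^2\log(1/\epsilon)$ |
| Srinivasa–Lee–Junge–Romberg [5] | linear | $\epsilon$ | $nr/\epsilon^{O(1)}$ |
| Vaswani [6] | linear | $\epsilon$ | $nr^2+nr\log(1/\epsilon)$ |

Nayer and Vaswani [3] argued heuristically that nonconvex methods cannot improve on $nr^3$. Improving the dependence on $\kappa$ is posed as an open question in [6]. For linear data, error rates with the optimal dependence on $r$ appear in [7, 8]. The moment method of [7] does not give exact recovery, and [8] assumes $m\ge n$.

### 1.2 New results

For $S\subseteq[q]$, let $X_S$ be the corresponding set of columns. Define
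$$\mu_*=\mu_*(X)=\frac qr\,\max_{S\neq\emptyset}\frac{r-\operatorname{rank}X_{S^c}}{|S|}.$$
Always $\mu_*\ge1$. If every $r$ columns are linearly independent, then $\mu_*=1$, however coherent or ill-conditioned $X$ is.

To bound running times we need a quantitative version. Let $\bar X$ have columns $\bar x_k=x_k/\|x_k\|$. For $\mu,\Delta\ge1$, call $X$ **$(\mu,\Delta)$-spread** if for every $S\subseteq[q]$ one can write
$$\bar X_S=\bar X_{S^c}G+L,\qquad \|G\|\le\Delta,\qquad \operatorname{rank}L\le \mu r|S|/q. \tag{1}$$
We show in Section 2 that:

- every matrix is $(\mu_*,\Delta)$-spread for some finite $\Delta$;
- a $\mu$-incoherent matrix has $\mu_*\le\mu$, and is $(2\mu,\Delta)$-spread with $\Delta=\max_k\|x_k\|/\min_k\|x_k\|$.

**Theorem 1 (efficient recovery).** Let $X$ be $(\mu,\Delta)$-spread, and suppose that
$$m\ge C\Big(\frac{\mu nr^2}{q}+r\log(e\mu)+\log p\Big)\quad\text{for phaseless data,}$$
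$$m\ge C\Big(\frac{\mu nr}{q}+r+\log p\Big)\quad\text{for linear data.}$$
There is an algorithm with the following guarantee. Given the data, $r,\mu,\Delta$ and $\epsilon\in(0,1)$, with probability at least $1-Cp^{-2}$ it runs in time $\operatorname{poly}(m,p,\log(\Delta/\epsilon))$ and returns vectors with $\|\hat x_k-x_k\|\le\epsilon\|x_k\|$ for all $k$. For phaseless data this holds up to the sign of each column.

Time counts real arithmetic operations, elementary functions and eigendecompositions. The number of measurements does not depend on $\kappa$, $\Delta$ or $\epsilon$.

**Theorem 2 (identifiability).**

(a) If $m<\max(\mu_*nr/q,\;r)$, then for every choice of the $A_k$, infinitely many matrices of rank at most $r$ have the same linear data as $X$.

(b) If $m\ge C(\mu_*nr/q+r+\log p)$, then with probability at least $1-Cp^{-2}$, every matrix of rank at most $r$ with the same phaseless data as $X$ equals $X$ up to column signs.

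So the linear half of Theorem 1 is optimal for every matrix, up to the constant and the term $\log p$. The phaseless half has one more factor of $r$. Our last theorem shows that low-degree methods cannot avoid this factor.

A *degree-$D$ estimator* is a matrix whose entries are polynomials of degree at most $D$ in the entries of the $A_k$. The coefficients may be arbitrary measurable functions of $(y_1,\dots,y_q)$. Polynomials of polylogarithmic degree are the standard model for spectral and message-passing methods [17, 20].

Consider the following prior. Take a uniform $\sigma\in\{\pm1\}^{n\times r}$, uniform labels $c_1,\dots,c_q\in[r]$, and a Haar orthogonal matrix $O$, all independent. Let $v_1,\dots,v_r$ be the columns of $O\sigma/\sqrt n$, and set $x_k=v_{c_k}$. If $r\to\infty$ with $r^2\le\min(n,q)$, then with high probability $X$ has incoherence and condition number $1+o(1)$.

**Theorem 3 (low-degree lower bound).** Let $n\ge2$, $r\le\sqrt n$ and $D\ge1$. Let $\Theta$ be either $x_1x_1^\top$ or $r^{-1/2}\sum_l v_lv_l^\top$. Every degree-$D$ estimator $f$ based on phaseless data satisfies
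$$\mathbb E\|f-\Theta\|_F^2\ \ge\ 1-CD^{22}(\log n)^2\,\omega,\qquad \omega=\frac mn\max\Big(1,\frac q{r^2}\Big).$$

The zero estimator has error at most $1+r/n$. Thus, when $m$ is a polylogarithmic factor below $\min(n,nr^2/q)$, these estimators recover neither a column nor the column space. In particular, the bound $nr^2$ of [1] for the column space is optimal in this class, up to logarithms.

**Scope.** We treat real, noiseless measurements, as do the theorems of [1]. Our algorithm is much slower than those of [3, 4]. Theorem 3 is unconditional, but it concerns a restricted class of estimators, and low-degree predictions are known to fail for some problems [20, 21].

### 1.3 Method

Earlier analyses of exact recovery use fresh samples in every iteration, because each $A_k$ has a large kernel and no restricted isometry property holds. We use an inequality that holds for all error matrices at once: if the error is nearly low-rank, most of its columns are measured as if they were independent of the data.

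The algorithm gives each column a weight and rewards large weights. A comparison argument shows that it cannot stop until half of the columns are accurate. We then verify these columns, project them out, and repeat.

Several ingredients have precedents:

- The objective combines the log-det heuristic [10] with column rescaling as in [11]. Sharpness of $\ell_1$ losses in phase retrieval is used in [15].
- Partial recovery followed by verification appears in matrix completion [9].
- Lemma 4 uses Gordon's inequality [12] blockwise, as in [13], with a Wasserstein distance, as in [14].
- Theorem 3 follows the dual-certificate approach of [17, 18], with a clustering prior like that of [19]. The new difficulty is that our data contain no additive noise.

## 2. Preliminaries

Let $U$ be the column space of $X$. We write $P_V$ for the orthogonal projection onto a subspace $V$, $\|\cdot\|_*$ for the nuclear norm, and $\|B\|_{(j)}$ for the sum of the $\lfloor j\rfloor$ largest singular values of $B$. Note that $\|B\|_{(j)}\le\min(j\|B\|,\sqrt j\|B\|_F)$. By Weyl's inequalities,
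$$B=B_1+B_2,\ \ \operatorname{rank}B_1\le j\quad\Longrightarrow\quad\|B\|_*\le\|B\|_{(j)}+\|B_2\|_*. \tag{2}$$

**Every matrix is spread.** Take $G=\bar X_{S^c}^{+}\bar X_S$, using the pseudoinverse. Then $\operatorname{rank}L=r-\operatorname{rank}X_{S^c}$. So (1) holds with $\mu=\mu_*$ and $\Delta=\sqrt q/\sigma_0$, where $\sigma_0$ is the least nonzero singular value of any column submatrix of $\bar X$.

**Incoherent matrices.** Let $X=U_0\Sigma V^\top$ be a reduced SVD. Let $V_S$ consist of the rows of $V$ indexed by $S$, and put $M=V_S^\top V_S$. Then $\operatorname{tr}M\le\mu r|S|/q$ and $V_{S^c}^\top V_{S^c}=I-M$. The multiplicity of the eigenvalue $1$ of $M$ is $r-\operatorname{rank}X_{S^c}$, so $\mu_*\le\mu$.

Let $P$ be the spectral projection of $M$ for the interval $[0,\frac12]$, and put $G=V_{S^c}(I-M)^+PV_S^\top$. Then $\|G\|\le1$ and
$$X_S-X_{S^c}G=U_0\Sigma(I-P)V_S^\top .$$
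This matrix has rank at most $2\operatorname{tr}M$. Normalizing the columns gives (1) with the stated parameters.

## 3. Uniform estimates

Let $a_{ik}^\top$ be the rows of $A_k$, and put $\zeta_k=A_k\bar x_k$. For $h\in\mathbb R^n$, let $\rho_k(h)$ be the Wasserstein distance $W_2$ between two laws on $\mathbb R^2$:

- the empirical law of $(\|h\|\,a_{ik}^\top\bar x_k,\ a_{ik}^\top h)$, $i\le m$;
- the law of $(\|h\|\,a^\top\bar x_k,\ a^\top h)$ for an independent $a\sim N(0,I_n)$.

The function $\rho_k$ is positively homogeneous and does not depend on the sign of $\bar x_k$. The two averages of a $K$-Lipschitz function differ by at most $K\rho_k(h)$.

**Lemma 4.** Let $0<\eta<1$ and $m\ge C_\eta(r+\log p)$. With probability at least $1-Cp^{-2}$ the following holds. For every nonempty $S\subseteq[q]$, with $N=|S|$, and every $H=(h_k)_{k\in S}$ with all $\|h_k\|\le1$,
$$\sum_{k\in S}\rho_k(h_k)\le\eta N+\gamma_N\|P_{U^\perp}H\|_*,\qquad \gamma_N=3\sqrt{\frac{n+N}{m}}. \tag{3}$$

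*Proof.* We use Gordon's inequality [12] in this form. Let $\mathcal G,\mathcal G'$ be continuous Gaussian processes on a product of two compact sets, with equal means. Suppose $\operatorname{Cov}(\mathcal G_{iu},\mathcal G_{jv})\ge\operatorname{Cov}(\mathcal G'_{iu},\mathcal G'_{jv})$, with equality when $i=j$. Then for every $t$,
$$\mathbb P(\min_i\max_u\mathcal G_{iu}\ge t)\ge\mathbb P(\min_i\max_u\mathcal G'_{iu}\ge t).$$

Put $h_k'=h_k-\langle h_k,\bar x_k\rangle\bar x_k$. We may write $A_kh_k=\langle h_k,\bar x_k\rangle\zeta_k+A_k'h_k'$, where the $A_k'$ are standard Gaussian and independent of the $\zeta_k$.

For $e\in\mathbb R^m$, define $\rho_k(h_k,e)$ like $\rho_k(h_k)$, with $e$ in place of $A_k'h_k'$. It is continuous, and it is $m^{-1/2}$-Lipschitz in $e$. For $g\in\mathbb R^m$, let $\tau_k(g)$ be the $W_2$ distance from the empirical law of $(\zeta_{ik},g_i)$ to $N(0,I_2)$. Then
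$$\rho_k(h_k,\|h_k'\|g)\le\sqrt2\,\tau_k(g), \tag{4}$$
because the two laws on the left are images of those on the right under a linear map of norm at most $\sqrt2$.

Condition on the $\zeta_k$. Let $\mathcal Z_K$ be the compact set of triples $(S,H,E)$, with $E=(e_k)_{k\in S}$, such that all $\|h_k\|\le1$, $\|E\|_F\le K$, and
$$\sum_{k\in S}\rho_k(h_k,e_k)\ge\eta N+\gamma_N\|P_{U^\perp}H\|_*.$$
Take independent standard Gaussians $\xi_k\in\mathbb R$, $g_k\in\mathbb R^m$ and $f_k\in\mathbb R^n$. For a triple in $\mathcal Z_K$ and unit vectors $u_1,\dots,u_q\in\mathbb R^m$, set
$$\mathcal G=\frac1N\sum_{k\in S}\big[u_k^\top(A_k'h_k'-e_k)+\xi_k\|h_k'\|\big],\qquad \mathcal G'=\frac1N\sum_{k\in S}\big[u_k^\top(\|h_k'\|g_k-e_k)+f_k^\top h_k'\big].$$
At two indices, the difference of the covariances is
$$\frac1{N\tilde N}\sum_{k\in S\cap\tilde S}\big(\|h_k'\|\|\tilde h_k'\|-\langle h_k',\tilde h_k'\rangle\big)\big(1-\langle u_k,\tilde u_k\rangle\big).$$
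This is nonnegative, and it vanishes when the triples agree. So Gordon's inequality applies.

The following events hold together with probability at least $1-Cp^{-2}$ over $\zeta,g,f$.

1. $\tau_k(g_k)\le\eta/10$ for all $k$. Indeed, $\mathbb E\tau_k\to0$ as $m\to\infty$, and $\tau_k$ is an $m^{-1/2}$-Lipschitz function of $(\zeta_k,g_k)$, so Gaussian concentration applies.
2. $\|P_Uf_k\|\le\eta\sqrt m/6$ for all $k$.
3. For every $S$, the matrix $(f_k)_{k\in S}$ is within Frobenius distance $\eta\sqrt{mN}/6$ of the operator-norm ball of radius $3\sqrt{n+N}$. That ball has Gaussian measure at least $\frac12$. By Gaussian isoperimetry, a given $S$ fails with probability at most $e^{-\eta^2mN/72}$. There are at most $q^N$ sets of size $N$.

Since $P_{U^\perp}h_k'=P_{U^\perp}h_k$, these events and (4) give, on all of $\mathcal Z_K$,
$$\sum_{k\in S}\big\|\|h_k'\|g_k-e_k\big\|\ge\sqrt m\Big(\frac{5\eta N}6+\gamma_N\|P_{U^\perp}H\|_*\Big),$$
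$$\Big|\sum_{k\in S}f_k^\top h_k'\Big|\le\sqrt m\Big(\frac{\eta N}3+\gamma_N\|P_{U^\perp}H\|_*\Big).$$
Hence $\min\max\mathcal G'\ge\eta\sqrt m/2$. By Gordon's inequality, the same bound holds for $\mathcal G$ with probability at least $1-Cp^{-2}$.

A violation of (3) gives a point of $\mathcal Z_K$, for large $K$, with $e_k=A_k'h_k'$. At that point $\max_u\mathcal G\le\max_k|\xi_k|$. This is less than $\eta\sqrt m/2$ except with probability $Cp^{-2}$. Letting $K\to\infty$ finishes the proof. ∎

The following matrices can be computed from phaseless data. Put $\nu_k=\|\zeta_k\|/\sqrt m$, so that $|\zeta_k|/\nu_k=\sqrt m\,y_k/\|y_k\|$. Define
$$T_{ik}=\frac1m\sum_{l}\cos\frac{\zeta_{lk}}{\nu_k}-\cos\frac{\zeta_{ik}}{\nu_k},\qquad Y_k=\frac1m\sum_iT_{ik}\,a_{ik}a_{ik}^\top .$$
Note that $|T_{ik}|\le2$ and $\sum_iT_{ik}=0$. We set $\operatorname{sign}0=1$ and write $\circ$ for the entrywise product.

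**Lemma 5.** The following hold deterministically, with $h=z-x_k$.

(a) $\frac1m\|A_kh\|_1\ge\frac14\|h\|-3\rho_k(h)$. If $\|z-x_k\|\le\|z+x_k\|$, the same lower bound holds for $\frac1m\big\||A_kz|-|A_kx_k|\big\|_1$.

(b) If $\|h\|\le\delta\|x_k\|$ and $\delta\le\frac12$, then
$$\tfrac1m\big\|A_kx_k-\operatorname{sign}(A_kz)\circ|A_kx_k|\big\|_1\le7\delta^{1/4}\|h\|+3\rho_k(h)/\delta .$$

(c) If $\|v\|=1$ and $\rho_k(v)\le1$, then $\big|v^\top Y_kv-e^{-1/2}\langle v,\bar x_k\rangle^2\big|\le10\rho_k(v)$.

*Proof.* For (a) and (b), assume by homogeneity that $x=x_k$ is a unit vector. For a row $a$, put $s=\|h\|a^\top x$ and $u=a^\top h$.

(a) The first claim follows by averaging $|u|$. For the second, let $b=\|z+x\|\ge\max(1,\|h\|)$. Then
$$\big||a^\top z|-|a^\top x|\big|=\min\big(|u|,|a^\top(z+x)|\big)\ge\min\Big(|u|,\frac{|2s+\|h\|u|}{b}\Big).$$
The last expression is $3$-Lipschitz in $(s,u)$. Under the Gaussian law it is the smaller absolute value of two $N(0,\|h\|^2)$ variables. By a union bound, its mean is at least $\|h\|\int_0^{1/2}(1-2t)\,dt=\|h\|/4$.

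(b) A row contributes only if $|a^\top x|\le|u|$. It then contributes at most $2|u|$, and $|s|\le\delta|u|$. So its contribution is at most $2(2|u|-|s|/\delta)_+$, which is $(3/\delta)$-Lipschitz. For some standard normal $g,g'$, the Gaussian mean of this function is at most $4\|h\|\,\mathbb P(|g|\le2\delta|g'|)^{1/2}$, by Cauchy–Schwarz. That probability is at most
$$\mathbb P(|g|\le2\sqrt\delta)+\mathbb P(|g'|\ge\delta^{-1/2})\le3\sqrt\delta .$$

(c) Put $\rho=\rho_k(v)$. For a uniform index $i$, let $(\zeta,u,T)=(\zeta_{ik},a_{ik}^\top v,T_{ik})$. Couple $(\zeta,u)$, at $L^2$ distance $\rho$, with standard normals $(g,g')$ of correlation $\langle v,\bar x_k\rangle$.

Then $|\nu_k-1|\le\rho$, so $\|\zeta/\nu_k-g\|_{L^2}\le2\rho$. Hence $T$ is within $2\rho$ of $T'=e^{-1/2}-\cos g$ in $L^2$. It follows that
$$|\mathbb ETu^2-\mathbb ET'g'^2|\le2\rho(2+\rho)+2\sqrt3\rho\le10\rho .$$
Finally, $\mathbb ET'g'^2=e^{-1/2}\langle v,\bar x_k\rangle^2$, since $\mathbb E\cos g=e^{-1/2}$ and $\mathbb Eg^2\cos g=0$. ∎

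Put $s_N=\min(r,\mu rN/q)$. We will use
$$\frac{s_N}N\ge\frac1q,\qquad \gamma_N^2\,\frac{s_N}N\le\frac9m\Big(\frac{\mu nr}q+r\Big). \tag{5}$$
The next lemma is the only place where the extra factor $r$ is needed.

**Lemma 6.** Let $\lambda_k=\bar x_k^\top Y_k\bar x_k$ and $m\ge C_\eta(\mu nr^2/q+r\log(e\mu)+\log p)$. With probability at least $1-Cp^{-2}$, for every $S$ of size $N\ge1$ and every orthogonal projection $P$ of rank at most $s_N$,
$$\Big|\sum_{k\in S}\big(\langle P,Y_k\rangle-\lambda_k\|P\bar x_k\|^2\big)\Big|\le\eta N.$$

*Proof.* Condition on the $\zeta_k$. We may assume that all $\nu_k\le2$, and that $s=s_N\ge1$. Write $a_{ik}=\zeta_{ik}\bar x_k+b_{ik}$ and $\Xi=\sum_{k\in S}(Y_k-\lambda_k\bar x_k\bar x_k^\top)$.

Fix $B$ with $\|B\|_F\le1$. Since $\Xi$ is symmetric, we may replace $B$ by its symmetric part. Because $\sum_iT_{ik}=0$,
$$m\langle B,\Xi\rangle=\sum_{k\in S}\sum_iT_{ik}\Big[2\zeta_{ik}b_{ik}^\top B\bar x_k+\big(b_{ik}^\top Bb_{ik}-\mathbb E\,b_{ik}^\top Bb_{ik}\big)\Big].$$
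The linear terms sum to a Gaussian of variance at most $CmN$. The quadratic terms are independent and centered, with subexponential norm at most $C$. By Bernstein's inequality,
$$|\langle B,\Xi\rangle|\le C\big(\sqrt{Nt/m}+t/m\big)$$
except with probability $4e^{-t}$.

The matrices of rank at most $s$ and Frobenius norm one have a $\frac14$-net of size at most $36^{(2n+1)s}$ [16, Lemma 3.1]. A difference of two such matrices splits into two orthogonal matrices of rank at most $s$. So the supremum of $|\langle B,\Xi\rangle|$ is at most twice its maximum on the net.

Take $t=C(ns+N\log(eq/N))$, and a union bound over the net, $S$ and $N$. With the required probability, for all $S$ and $P$,
$$|\langle P,\Xi\rangle|\le C\big(\sqrt{Nst/m}+st/m\big).$$
Now $s^2/N\le\mu r^2/q$ and $s\log(eq/N)\le r\log(e\mu)$. So $st/(mN)\le C/C_\eta$, and the lemma follows. ∎

## 4. Proof of Theorem 2

(a) If $m<r$, add to $x_1$ any vector in $U\cap\ker A_1$, which is a nonzero space.

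Suppose instead that $m<\mu_*nr/q$. Then some $S$ has $m|S|<nj$, where $j=r-\operatorname{rank}X_{S^c}$. The vectors in the row space of $X$ that vanish outside $S$ form a $j$-dimensional space. Let the rows of $B$ be a basis for it. Every matrix $X+GB$, with $G\in\mathbb R^{n\times j}$, has rank at most $r$. Preserving the data imposes only $m|S|<nj$ homogeneous linear conditions on $G$.

(b) Apply Lemma 4 with $\eta=1/30$, and take $\mu=\mu_*$ in the definition of $s_N$. Let $Z$ have rank at most $r$ and the same phaseless data. Flip column signs so that $\|z_k-x_k\|\le\|z_k+x_k\|$ for all $k$.

Suppose that $S=\{k:z_k\ne x_k\}$ has size $N\ge1$. Let $H$ have columns $h_k=(z_k-x_k)/\|z_k-x_k\|$, $k\in S$. The column space of $Z$ contains that of $X_{S^c}$, which lies in $U$. Hence
$$\operatorname{rank}P_{U^\perp}H=\operatorname{rank}P_{U^\perp}Z\le r-\operatorname{rank}X_{S^c}\le s_N.$$
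By Lemma 5(a), $\rho_k(h_k)\ge1/12$ for $k\in S$. So (3) gives $N/12\le N/30+\gamma_N\sqrt{s_NN}$. This contradicts (5) when $C$ is large. ∎

## 5. Proof of Theorem 1

### 5.1 Setup

Fix $\delta=10^{-20}$ and $\eta=10^{-45}$. We make no attempt to optimize constants.

The algorithm has $J=\lfloor\log_2q\rfloor+1$ rounds. Reserve one measurement of each column for each round. From now on $m$, $A_k$ and $y_k$ refer to the remaining measurements, which are reused throughout. Assume the conclusion of Lemma 4 and, for phaseless data, that of Lemma 6.

Rescale the data of each column so that $\|y_k\|=\sqrt m$, and undo this at the end. Thus $x_k=\bar x_k/\nu_k$. Lemma 4 with $S=\{k\}$ gives $\rho_k(\bar x_k)\le\eta$. So $|\nu_k-1|\le\eta$, and $\lambda_k\in[\frac12,1]$ by Lemma 5(c). Also, (1) now holds for $X$ itself, with $2\Delta$ in place of $\Delta$.

Put $\varepsilon_j=\varepsilon_0(10^7\Delta p^7)^j$, with $\varepsilon_0$ chosen so that $\varepsilon_J=\epsilon\eta/(8\Delta p^2)$. We maintain the following invariant. Errors are taken up to sign for phaseless data.

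> After $j$ rounds, all but at most $q2^{-j}$ columns have accepted estimates, and every accepted estimate has error at most $\varepsilon_j$.

For $j=J$ this gives the accuracy claimed in the theorem.

Consider the round that follows $j$ completed rounds. Let $S\neq\emptyset$ be the set of columns not yet accepted, and put
$$N=|S|,\quad s=s_N,\quad\gamma=\gamma_N,\quad\theta=10^4\sqrt{s/N},\quad R=\theta^2N=10^8s,\quad\varepsilon=\varepsilon_j,\quad\varepsilon'=4\Delta p\varepsilon .$$
By (5), choosing $C$ large ensures that $\gamma\theta\le\eta$ and $3/\sqrt m\le\eta$.

### 5.2 Step 1: project out the accepted columns

Let $\hat X$ be the matrix of accepted estimates. Let $W$ be the span of its left singular vectors with singular value greater than $p\varepsilon$. Put $\Pi=I-P_W$. In the first round, $\Pi=I$.

Up to column signs, $\|\hat X-X_{S^c}\|\le\sqrt q\,\varepsilon$. Therefore
$$\|\Pi X_{S^c}\|\le2p\varepsilon,\qquad \|P_{U^\perp}P_W\|\le\frac{\sqrt q\,\varepsilon}{p\varepsilon}\le p^{-1/2}.$$
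The matrix $L$ in (1) has its columns in $U$, so its rank is at most $s$. The first bound thus gives
$$\Pi X_S=L'+E',\qquad\operatorname{rank}L'\le s,\qquad\|E'\|\le\varepsilon', \tag{6}$$
with $L'=\Pi L$. The second gives $\|P_{U^\perp}H\|_*\le\|\Pi H\|_*+p^{-1/2}\|H\|_*$. Since $\gamma p^{-1/2}\le\eta$, inequality (3) becomes
$$\sum_{k\in S}\rho_k(h_k)\le2\eta N+\gamma\|\Pi H\|_*\qquad\text{whenever all }\|h_k\|\le1. \tag{7}$$

### 5.3 Step 2: localize most columns

We construct balls $K_k$, $k\in S$. Call $k$ *anchored* if $x_k\in K_k$. For phaseless data we choose the sign of $x_k$ to make this hold when possible.

For linear data, let $K_k$ be the ball of radius $2$ about the origin. Then every column is anchored.

For phaseless data, let $P$ maximize $\langle P,\sum_{k\in S}Y_k\rangle$ over orthogonal projections of rank at most $s$ with range in $W^\perp$. This is an eigenvalue computation. Put $V=W\oplus\operatorname{range}P$. Let $v_k$ maximize $v^\top Y_kv$ over unit vectors $v\in V$, and let $K_k$ be the ball of radius $\delta/3$ about $v_k$.

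**Claim.** At least $3N/4$ columns are anchored.

*Proof.* Let $P'$ project onto the range of $L'$. By Lemma 6 and the optimality of $P$,
$$\sum_{k\in S}\lambda_k\|P\bar x_k\|^2\ge\sum_{k\in S}\lambda_k\|P'\bar x_k\|^2-2\eta N.$$
Subtract both sides from $\sum_k\lambda_k\|\Pi\bar x_k\|^2$. By (6), $\|(\Pi-P')\bar x_k\|^2\le4\varepsilon'^2\le\eta$. We obtain
$$\sum_{k\in S}\operatorname{dist}(\bar x_k,V)^2\le6\eta N.$$

Let $u_k$ be a unit vector of $V$ closest to $\bar x_k$. The matrices $(\Pi u_k)_k$ and $(\Pi v_k)_k$ have rank at most $s$, so their nuclear norms are at most $\sqrt{sN}$. By (7), both $\sum_k\rho_k(u_k)$ and $\sum_k\rho_k(v_k)$ are at most $3\eta N$.

By Markov's inequality, at least $3N/4$ columns satisfy
$$\operatorname{dist}(\bar x_k,V)^2+\rho_k(u_k)+\rho_k(v_k)\le48\eta .$$
For these columns, Lemma 5(c) and $v_k^\top Y_kv_k\ge u_k^\top Y_ku_k$ give $\langle v_k,\bar x_k\rangle^2\ge1-816\eta$. So, up to sign, $\|v_k-x_k\|\le43\sqrt\eta\le\delta/3$. ∎

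### 5.4 Step 3: refine

**The objective.** Define
$$f(\sigma)=\begin{cases}\sigma,&\sigma\le1,\\1+\log\sigma,&\sigma>1,\end{cases}\qquad F(B)=\sum_if(\sigma_i(B)).$$
Let $\ell_k(z)=\frac1m\big\||A_kz|-y_k\big\|_1$ for phaseless data, and $\ell_k(z)=\frac1m\|A_kz-y_k\|_1$ for linear data. Put $M=s/(N\varepsilon')\ge1$.

For $k\in S$, the variables are an estimate $z_k\in K_k$ and a weight $d_k\in(0,M]$. With $Z=(z_k)$ and $D=\operatorname{diag}(d_k)$, the objective is
$$\Phi(Z,d)=F(\Pi ZD)+\theta\sum_{k\in S}d_k\ell_k(z_k)-\theta^2\sum_{k\in S}\log d_k .$$

**A convex majorant.** Let $\sigma_i$ and $b_i$ be the singular values and left singular vectors of the current matrix $\Pi ZD$. Put
$$Q=I-\sum_{\sigma_i>1}(1-\sigma_i^{-1})\,b_ib_i^\top .$$
Then $Q\Pi ZD$ has singular values $\min(\sigma_i,1)$. For every $B$,
$$F(B)\le\|QB\|_*-\log\det Q, \tag{8}$$
with equality at $B=\Pi ZD$. To prove (8), note that $t\mapsto f(e^t)$ is $1$-Lipschitz and that $\sigma_i(QB)\le\sigma_i(B)$. Horn's product inequality for $B=Q^{-1}(QB)$ then gives
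$$F(B)-F(QB)\le\sum_{i\le\operatorname{rank}B}\log\frac{\sigma_i(B)}{\sigma_i(QB)}\le-\log\det Q.$$
Finally, $F(QB)\le\|QB\|_*$.

Let $\tilde y_k=\operatorname{sign}(A_kz_k)\circ y_k$ for phaseless data, and $\tilde y_k=y_k$ for linear data. For a new point $(Z',d')$, use the variables $w_k'=d_k'z_k'$, and put $\Omega'=(w_k')$. Define
$$\Psi(\Omega',d')=\|Q\Pi\Omega'\|_*-\log\det Q+\frac\theta m\sum_k\|A_kw_k'-d_k'\tilde y_k\|_1-\theta^2\sum_k\log d_k'.$$
This function is convex on the convex set $\{w_k'\in d_k'K_k,\ 0<d_k'\le M\}$. By (8), it majorizes $\Phi$ and equals $\Phi$ at the current point.

**The iteration.** Start at the centers of the balls, with all $d_k=1$. Minimize $\Psi$ to additive accuracy $R/100$. If this lowers $\Psi$ by at least $R/100$, move to the new point and repeat. Otherwise stop at the current point.

The initial value of $\Phi$ is at most $\operatorname{poly}(p)$, since Lemma 4 with $N=1$ gives $\|A_k\|\le(2+\gamma_1)\sqrt m$. Also $\Phi\ge-R\log M$ and $R\ge1/q$. So there are at most $\operatorname{poly}(p)+100\log M$ iterations. On the relevant sublevel set, each $|\log d_k|$ is polynomially bounded. The ellipsoid method therefore solves each convex program in polynomial time.

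**Proposition 7.** When the iteration stops, at least $N/2$ columns satisfy $\|z_k-x_k\|\le\tilde\varepsilon$, where $\tilde\varepsilon=10^7\Delta p^2\varepsilon$.

*Proof.* At the final point, no feasible change lowers $\Psi$ by more than $R/50$. We test two changes.

*Halving all weights.* Put
$$\mathcal E=\sum_i\min(\sigma_i,1)+\theta\sum_kd_k\ell_k(z_k).$$
Halving all $d_k$, with $Z$ fixed, changes $\Psi$ by $-\mathcal E/2+R\log2$. Hence
$$\mathcal E\le2R. \tag{9}$$
So $\Pi ZD$ is the sum of a matrix of rank at most $2R$ and a matrix of nuclear norm at most $2R$.

Let $E$ have columns $e_k=d_k(z_k-x_k)$. We have $\|E'D\|_*\le N\varepsilon'M=s$. By (6), $\Pi E$ is therefore the sum of a matrix of rank at most $3R$ and one of nuclear norm at most $3R$.

Put $t=100\theta$. Let $\Lambda$ be any diagonal matrix with entries $\Lambda_k\in[0,1]$ such that all $\Lambda_k\|e_k\|\le t$. By (2),
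$$\|\Pi E\Lambda\|_*\le\sqrt{3RN}\,t+3R\le2\theta Nt.$$
Applying (7) to $E\Lambda/t$ and using $\gamma\theta\le\eta$ gives
$$\sum_{k\in S}\Lambda_k\rho_k(e_k)\le4\eta Nt. \tag{10}$$

*Few weighted errors are large.* For phaseless data, an anchored column has $\|z_k-x_k\|\le2\delta/3\le\delta\|x_k\|$. So parts (a) and (b) of Lemma 5 apply to it.

Let $S_1$ be the set of anchored columns with $\|e_k\|>t$. Take $\Lambda_k=t/\|e_k\|$ on $S_1$ and $\Lambda_k=0$ elsewhere. Lemma 5(a), (9) and (10) give
$$\frac{|S_1|\,t}4\le\sum_kd_k\ell_k(z_k)+12\eta Nt\le\frac{Nt}{50}+12\eta Nt .$$
Thus $|S_1|\le N/8$.

*Doubling the small weights.* Let $S_2$ be the set of anchored columns with $\|e_k\|\le t$ and $d_k\le M/2$. Let $\Lambda$ now be the diagonal indicator of $S_2$. For $k\in S_2$, replace $(z_k,d_k)$ by $\big(\frac12(z_k+x_k),\,2d_k\big)$. This change is feasible, and it adds $d_kx_k$ to $d_kz_k$. By the triangle inequality, $\Psi$ changes by at most
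$$\|Q\Pi X_SD\Lambda\|_*+\frac\theta m\sum_{k\in S_2}d_k\|A_kx_k-\tilde y_k\|_1-\theta^2|S_2|\log2. \tag{11}$$

By (2) and (6), the first term is at most $\|Q\Pi X_SD\Lambda\|_{(s)}+s$. Now $X_SD=ZD-E$ and $\|Q\Pi ZD\|\le1$. So the first term is at most
$$s+\sqrt s\,\|E\Lambda\|_F+s\le2s+t\sqrt{sN}\le R/50 .$$

The second term vanishes for linear data. For phaseless data, Lemma 5(b) and (10) bound it by
$$\theta Nt\,(7\delta^{1/4}+12\eta/\delta)\le R/100 .$$

Since (11) is at least $-R/50$, we get $\theta^2|S_2|\log2\le R/20$. Thus $|S_2|\le N/8$.

At least $N/2$ anchored columns lie outside $S_1\cup S_2$. Each of them has $\|e_k\|\le t$ and $d_k>M/2$. Therefore
$$\|z_k-x_k\|\le2t/M=2\cdot10^6\sqrt{N/s}\,\varepsilon'\le\tilde\varepsilon .\qquad∎$$

### 5.5 Step 4: verify

For $k\in S$, let $a$ be the row reserved for this column and round. Accept $z_k$ if
$$\big||a^\top z_k|-|a^\top x_k|\big|\le\tilde\varepsilon\|a\| .$$
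For linear data, test $|a^\top z_k-a^\top x_k|$ instead. Every estimate with error at most $\tilde\varepsilon$ is accepted. So at least half of $S$ is accepted.

The row $a$ is independent of $z_k$. For a fixed $h\neq0$, we have $\mathbb P(|a^\top h|\le\tau\|a\|\|h\|)\le\tau\sqrt n$. Apply this with $h=z_k\pm x_k$. An estimate with error greater than $p^5\tilde\varepsilon=\varepsilon_{j+1}$ is then accepted with probability at most $2\sqrt n\,p^{-5}$.

There are at most $p^2$ tests in total. So the invariant holds in every round with probability at least $1-Cp^{-2}$. Finally, $\log M$ and $\log(1/\varepsilon_0)$ are $O(\log(1/\epsilon)+J\log(\Delta p))$, so the running time is as claimed. ∎

## 6. Proof of Theorem 3

The auxiliary notation of this section is independent of Sections 3–5.

### 6.1 Reduction to a power-series identity

Conditioning on $O$ and replacing $A_k$ by $A_kO$, we may take $O=I$. Adding columns that the estimator ignores, we may assume $q\ge r^2$. Then $\omega=mq/(nr^2)\ge1/n$.

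We may also assume that $D^{22}(\log n)^2\omega\le c$ for a small constant $c$, since otherwise the theorem is trivial. Then $mq\le n^2$ and $8D^3n^{-1/4}\le1/5$.

Put $\xi_{kj}=\sigma_{j,c_k}=\sqrt n\,(x_k)_j$. The *vertices* are the columns $k\in[q]$ and the coordinates $j\in[n]$. Attach the label $c_k$ to column $k$, and the row $\sigma_{j,\cdot}$ to coordinate $j$. These variables are independent.

Let $R_0$ consist of column $1$ and coordinates $1,2$, and let $\psi=n\Theta_{12}$. For both choices of $\Theta$, the variable $\psi$ depends only on the variables at $R_0$. Conditionally on the labels, it has mean $0$ and variance $1$.

Call $e=(i,k)$ a *sample*. Since $\|x_k\|=1$, we can write its measurement vector as
$$a_e=s_ey_ex_k+P_kg_e,\qquad P_k=I-x_kx_k^\top .$$
Here $s_e$ is a uniform sign and $g_e\sim N(0,I_n)$, and $X,y,s,g$ are independent. With probability at least $1-2/n$, all $y_e\le\sqrt{6\log n}$. We condition on such a $y$ from now on.

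We will construct a random variable $\tilde u$ such that $\mathbb E\tilde u^2\le CD^{22}(\log n)^2\omega$ and
$$\mathbb E[\tilde u\,\pi(A)]=\mathbb E[\psi\,\pi(A)]\quad\text{for all polynomials $\pi$ of degree at most }D. \tag{12}$$
This implies
$$\mathbb E(\pi-\psi)^2=\mathbb E\pi^2-2\mathbb E[\tilde u\pi]+1\ge1-\mathbb E\tilde u^2 .$$
By symmetry, the same bound holds for all $n(n-1)$ off-diagonal entries of $n\Theta$. Summing over them and averaging over $y$ proves the theorem, because $1/n\le\omega$.

Introduce variables $t_e=(t_{ej})_{j\le n}$. The Taylor coefficients of degree at most $D$ of
$$G_t=\exp\sum_e\big(\langle t_e,a_e\rangle-\|t_e\|^2/2\big)$$
span the polynomials in (12). Put
$$\Lambda(t)=\mathbb E[G_t\mid X]=\prod_{e=(i,k)}\cosh\big(y_e\langle t_e,x_k\rangle\big)\,e^{-\langle t_e,x_k\rangle^2/2}.$$
For a polynomial $u(t)=\sum_\beta u_\beta t^\beta$, let $\tilde u=\sum_\beta u_\beta\mathrm{He}_\beta(g)$, where $\mathrm{He}_\beta$ are the monic Hermite polynomials. Writing $Pt=(P_kt_e)_e$, we have
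$$\mathbb E\tilde u^2=\sum_\beta\beta!\,u_\beta^2,\qquad\mathbb E[\tilde uG_t\mid X]=\Lambda(t)\,u(Pt).$$
Define the formal power series $\langle\phi\rangle=\mathbb E[\phi\Lambda]/\mathbb E\Lambda$. Then (12) is equivalent to
$$\langle u(Pt)\rangle=\langle\psi\rangle\quad\text{up to degree }D. \tag{13}$$

### 6.2 Coefficient bounds

View a multi-index $\alpha$ as a bipartite multigraph. Each factor $t_{ej}$, with $e=(i,k)$, is an edge from column $k$ to coordinate $j$, tagged by the sample $e$. Call $\alpha$ *even* if each sample tags an even number of edges. Let $\xi^\alpha$ be the product of the $\xi_{kj}$ over the edges.

We have $\cosh(yz)e^{-z^2/2}=\sum_{l\text{ even}}\mathrm{He}_l(y)z^l/l!$ and $|\mathrm{He}_l(y)|\le(|y|+\sqrt l)^l$. So $\Lambda$ contains only even monomials, and for $|\alpha|\le D$,
$$[t^\alpha]\Lambda=\ell_\alpha\,n^{-|\alpha|/2}\xi^\alpha,\qquad|\ell_\alpha|\le b^{|\alpha|},\qquad b=\sqrt{6\log n}+\sqrt D, \tag{14}$$
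where $\ell_\alpha$ is deterministic.

For a vertex set $R$, define the weight
$$w_R(\alpha)=m^{|\alpha|/4}\,q^{k_R(\alpha)/2}\,n^{j_R(\alpha)/2}.$$
Here $k_R(\alpha)$ and $j_R(\alpha)$ count the columns and the coordinates of $\alpha$ outside $R$. Put $\tau=2D^2b\,\omega^{1/4}$.

**Lemma 8.** Let $\phi$ depend only on the variables at $R$, and suppose that $\mathbb E[\,|\phi|\mid\text{labels}]\le1$. Then $\langle\phi\rangle$ contains only even monomials, and for $|\alpha|\le D$,
$$\big|[t^\alpha]\langle\phi\rangle\big|\;w_R(\alpha)\le\tau^{|\alpha|}.$$

*Proof.* Evenness is inherited from $\Lambda$.

Suppose first that some connected component of $\alpha$ avoids $R$. Set to zero all $t_{ej}$ that do not occur in $\alpha$. The factor of $\Lambda$ belonging to that component is then independent of $\phi$ and of the other factors. It cancels in $\mathbb E[\phi\Lambda]/\mathbb E\Lambda$, so the coefficient is zero.

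Now assume that every component meets $R$, and put $d=|\alpha|$. Expand
$$\langle\phi\rangle=\mathbb E[\phi\Lambda]\sum_{l\ge0}(1-\mathbb E\Lambda)^l .$$
The coefficient of $t^\alpha$ is a sum over ordered decompositions $\alpha=\alpha_0+\dots+\alpha_l$ into even parts, with $\alpha_1,\dots,\alpha_l\ne0$. There are at most $(d+1)^d\le(2D)^d$ of these. By (14), each term has absolute value at most
$$b^dn^{-d/2}\,\big|\mathbb E[\phi\,\xi^{\alpha_0}]\big|\prod_{i\ge1}\big|\mathbb E\xi^{\alpha_i}\big|.$$

In each expectation, first average over the rows $\sigma_{j,\cdot}$ with $j\notin R$. The result is zero unless the edges of $\alpha_i$ at each such $j$ can be paired so that the columns of paired edges have equal labels. Take a union bound over these pairings. There are at most $D^d$ choices in total.

Fix the pairings. Within each $\alpha_i$, split the edges into *classes*, generated by the relations "paired" and "in the same column". A class is connected. Distinct classes of one $\alpha_i$ have disjoint sets of columns.

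Consider a class with $h$ edges and $k$ columns. Then $h$ is even and $k\le h/2$. Each of its coordinates outside $R$ meets at least two of its edges. The pairing forces its $k$ labels to agree, which has probability $r^{1-k}$.

Every component of $\alpha$ meets $R$. So we can order the classes of all the $\alpha_i$ so that each class contains an *old* vertex, meaning a vertex of $R$ or of an earlier class. Let our class have $k'$ columns and $j'$ coordinates that are not old. Always $k'\le k$ and $j'\le h/2$. Moreover:

- if it has an old column, then $k'\le k-1$;
- if it has an old coordinate, then $2j'\le h-1$, so $j'\le h/2-1$.

Since $r\le\min(\sqrt q,\sqrt n)$, in both cases
$$r^{1-k}q^{k'/2}n^{j'/2}\le(q/r^2)^{k/2}n^{h/4}\le(qn/r^2)^{h/4}.$$
Multiplying over the classes gives
$$\big|[t^\alpha]\langle\phi\rangle\big|\,w_R(\alpha)\le(2D^2b)^d\,m^{d/4}n^{-d/2}(qn/r^2)^{d/4}=\tau^d.\qquad∎$$

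### 6.3 Removing the projection

If $P$ were the identity, $u=\langle\psi\rangle$ would solve (13). We show that $P$ is a small perturbation.

Write $w=w_{R_0}$ and $\varrho=2D\tau$. On the span of the even monomials of degree at most $D$, define
$$\|u\|_\star=\max_\beta|u_\beta|\,w(\beta)\varrho^{-|\beta|}.$$
Let $\mathcal Ru$ be $\langle u(Pt)\rangle-u(t)$, truncated at degree $D$.

**Lemma 9.** $\|\mathcal Ru\|_\star\le\frac12\|u\|_\star$.

*Proof.* We have $(Pt)_{ej}=t_{ej}-\frac1n\sum_{j'}\xi_{kj}\xi_{kj'}t_{ej'}$. So $\mathcal Rt^\beta$ is a sum over the ways to select $h\ge1$ edges of $\beta$ and move the coordinate end of each to an arbitrary coordinate. Each choice contributes
$$(-1/n)^h\,t^{\beta'}\langle\xi^\gamma\rangle .$$
Here $\beta'$ is the resulting graph, which is even, and $\gamma$ consists of the $h$ edges before and after the move.

Fix an output monomial $\alpha=\beta'+\chi$, where $t^\chi$ comes from $\langle\xi^\gamma\rangle$. Call a coordinate *lost* if it occurs in $\beta$, but in neither $\alpha$ nor $R_0$. Let $z$ be the number of lost coordinates.

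All edges of $\beta$ at a lost coordinate $j$ have been moved. If there is only one such edge, then $j$ occurs once in $\gamma$ and not at all in $\chi$. Averaging over $\sigma_{j,\cdot}$ then shows that $[t^\chi]\langle\xi^\gamma\rangle=0$. So we may assume $z\le h/2$.

Let $R$ be the union of $R_0$ with the vertices of $\beta$ and $\beta'$. The move creates no columns and at most $h$ coordinates. Hence
$$w(\alpha)\le w(\beta)\,w_R(\chi)\,n^{(h-z)/2}.$$
By Lemma 8, this term contributes at most
$$\|u\|_\star\,n^{-h}n^{(h-z)/2}(2D)^{-|\chi|}$$
to $|[t^\alpha]\mathcal Ru|\,w(\alpha)\varrho^{-|\alpha|}$.

For given $\alpha$, $h$, $z$ and $|\chi|$, we count the terms. There are at most:

- $D^{|\chi|}$ choices of $\chi$, which determines $\beta'$;
- $D^h$ choices of the list of moved edges in $\beta'$;
- $n^z$ choices of the lost coordinates;
- $(4D)^h$ choices of the original endpoints, which determine $\beta$;
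- $D^h$ choices of the positions of the selected edges in $\beta$.

Since $8D^3n^{-1/4}\le1/5$, we conclude that
$$\frac{\|\mathcal Ru\|_\star}{\|u\|_\star}\le\sum_{l\ge0}2^{-l}\sum_{h\ge1}\sum_{z\le h/2}(4D^3)^hn^{-(h-z)/2}\le2\sum_{h\ge1}(8D^3n^{-1/4})^h\le\frac12 .\qquad∎$$

### 6.4 Conclusion

Truncate $\langle\psi\rangle$ at degree $D$. By Lemma 8, $\|\langle\psi\rangle\|_\star\le1$. By Lemma 9, the polynomial $u=(I+\mathcal R)^{-1}\langle\psi\rangle$ solves (13) and has $\|u\|_\star\le2$. Its constant term is $\mathbb E\psi=0$. All its monomials are even, so they have degree at least $2$.

We claim that for $d\le D$,
$$\sum_{\beta\text{ even},\ |\beta|=d}w(\beta)^{-2}\le(6D^3)^d .$$
To see this, list the edges in order. The column of an edge is either in $R_0$ or already used, which gives at most $D$ choices, or it is new. New columns give at most $q$ choices, each of weight $1/q$. So the column contributes at most $D+1$ per edge. In the same way, the coordinate contributes at most $D+2$ per edge.

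There are at most $D^d$ ways to group the edges into samples. There are at most $d/2$ samples, so there are at most $m^{d/2}$ choices of their row indices. This cancels the factor $m^{-d/2}$ in $w^{-2}$, and the claim follows.

Since $\beta!\le D^d$,
$$\mathbb E\tilde u^2\le4\sum_{d\ge2}(6D^4\varrho^2)^d\le CD^{20}b^4\omega\le CD^{22}(\log n)^2\omega .$$
This proves Theorem 3. ∎
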